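\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\op}{\operatorname}
\newcommand{\dv}{\operatorname{\underline{dim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Root strings and saturation of Demazure characters]
{Root strings and saturation of Demazure characters in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

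\begin{document}

\begin{abstract}
A Demazure module for a complex reductive group $G$ is generated, under a Borel
subgroup, by an extremal vector of an irreducible representation. Besson, Jeralds,
and Kiers proved in the classical types, and by computer in types $F_4$ and $G_2$,
that every lattice point of its weight polytope is a weight. We give a short proof
that applies to all $G$ at once, and so also settles their conjecture in type $E$.
It needs no geometry, character formula, case analysis, or computer calculation.
The main point is that the dimension vectors of the submodules of a module over a
preprojective algebra of Dynkin type form unbroken strings along each simple root.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected reductive group $G$ over $\C$, together with a Borel subgroup
$B$, a maximal torus $T\subset B$, the Weyl group $W$, and the root lattice $Q$. For
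a dominant weight $\lambda$ and an element $w\in W$, the irreducible representation
$V_\lambda$ has a nonzero vector $v_{w\lambda}$ of weight $w\lambda$, unique up to
scale. The $B$-module generated by this vector is the \emph{Demazure module}
$V_\lambda^w$. We would like to know which of its weight spaces $V_\lambda^w(\mu)$
are nonzero.

There are two evident necessary conditions. The weight $\mu$ must lie in
$\lambda+Q$, and it must lie in the \emph{weight polytope}
\[
P_\lambda^w:=\op{conv}\{\nu : V_\lambda^w(\nu)\neq 0\},
\]
which is also the convex hull of the points $v\lambda$ with $v\le w$ in the Bruhat
order. The character of $V_\lambda^w$ is called \emph{saturated} if these two
conditions are sufficient.

For the longest element $w_0$ we have $V_\lambda^{w_0}=V_\lambda$, and saturation is
a textbook fact. For $G=GL_n$, where Demazure characters are the key polynomials, it
was conjectured by Monical, Tokcan, and Yong \cite{MTY} and proved by Fink,
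M\'esz\'aros, and St.~Dizier \cite{FMS}; Ye \cite{Ye} has recently extended the type
$A$ result to Bruhat intervals for regular $\lambda$. Besson, Jeralds, and Kiers
\cite[Theorem~1.1]{BJK} proved saturation in types $A_r$, $B_r$, $C_r$, $D_r$, $F_4$,
and $G_2$, and conjectured it in type $E$. In \cite[Section~3]{BJK2} they report a
verification of type $E_6$ by Kiers, and they list types $E_7$ and $E_8$ and a
uniform proof as open problems. Our result is the following.

\begin{theorem}\label{main}
Let $G$ be any connected complex reductive group, $\lambda$ a dominant weight, and
$w\in W$. The set of weights of $V_\lambda^w$ is $P_\lambda^w\cap(\lambda+Q)$.
\end{theorem}

\begin{corollary}
Demazure characters are saturated in every type, including $E_6$, $E_7$, and $E_8$.
\end{corollary}

The proof in \cite{BJK} is an induction on $w$, in which one must find a lattice
point on the segment where a line parallel to a simple root meets a smaller Demazure
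polytope. The endpoints of the segment are controlled by inequalities obtained from
Geometric Invariant Theory, and their denominators depend on the coefficients of the
highest root. This suffices in type $A$. Types $B$, $C$, and $D$ require in addition
a description of the faces and an induction on the rank, and types $F_4$ and $G_2$
are handled by computing a Hilbert basis for each $w$.

We keep from \cite{BJK} the idea of working along one simple root at a time, but we
apply it to sets of lattice points, so that no denominators arise. Suppose a set $S$
has no gaps along a root $\beta$. Then a point $\mu\notin S$ is still missing from
one of the two larger sets $S+\N\beta$ and $S-\N\beta$. If this step can be carried
out for all the positive roots in turn, we conclude that $\mu\notin S-uQ^+$ for some
$u\in W$, where $Q^+$ is the monoid generated by the simple roots. When $S$ is the
set of weights of $V_\lambda^w$ and $\mu\in\lambda+Q$, this places $\mu$ outside
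$P_\lambda^w$. So all we need is a class of sets without gaps that is preserved by
these steps, and quiver representations supply one.

Sections \ref{demazure} and \ref{hulls} contain two standard facts about the weights
of $V_\lambda^w$. In Section \ref{modules} we define the quiver representations we
need, and in Section \ref{strings} we prove the key result (Proposition
\ref{nogaps}), that the dimension vectors of their submodules leave no gaps. Section
\ref{reflections} gives one construction, which both produces the weights of
$V_\lambda^w$ and allows the step above to be repeated. Theorem \ref{main} follows in
Section \ref{saturation}. We assume only linear algebra and the first facts about
root systems and highest weight modules, including the Poincar\'e--Birkhoff--Witt
theorem and the representation theory of $\mathfrak{sl}_2$.

\subsection{Connections with preprojective algebras}

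Our tools are adapted from the theory of preprojective algebras, although we prove
everything we use. The objects of Definition \ref{moduledef} are modules over the
preprojective algebra of a modulated graph, introduced by Dlab and Ringel \cite{DR}
and applied to crystals by Nandakumar and Tingley \cite{NT}. Lemma \ref{homs} is a
weak form of Crawley-Boevey's formula \cite[Lemma~1]{CB}. The construction of Lemma
\ref{surgery} is a variant of the reflection functors of Iyama and Reiten \cite{IR}
and of Baumann and Kamnitzer \cite{BK}. In simply-laced types, Proposition
\ref{realize} is known from the realization of Demazure modules by quiver
Grassmannians, due to Savage and Tingley \cite{ST}.

The convex hull of the dimension vectors of the submodules of a module is the
Harder--Narasimhan polytope of Baumann, Kamnitzer, and Tingley \cite{BKT}. For
quivers without relations, there are earlier results on which of its lattice points
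come from submodules. Kerkmann and Reineke \cite{KR} give a criterion for Dynkin
quivers, and Fei \cite{Fei} shows that all of them do for rigid representations of
acyclic quivers. To our knowledge, the new steps here are Propositions \ref{nogaps}
and \ref{separate}.

\section{Notation}\label{notation}

Throughout, $\N=\{0,1,2,\dots\}$. The character lattice of $T$ is $X^*(T)$, and convex
hulls are taken in $X^*(T)\otimes\Q$. The positive roots form the set $\Phi^+$, the
simple roots are $\alpha_1,\dots,\alpha_r$, and $Q^+=\sum_i\N\alpha_i$. Attached to
$\alpha_i$ are the coroot $\alpha_i^\vee$, the reflection $s_i$, and Chevalley
generators $e_i,f_i$, which generate a copy $\mathfrak{sl}_{2,i}$ of
$\mathfrak{sl}_2$. We write $\mathfrak b$ for the Lie algebra of $B$ and $\ell$ for
the length function on $W$.

Give $Q$ the positive definite $W$-invariant form $(\,,\,)$ for which the shortest
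roots of each irreducible component have squared length $2$. Then
$d_i:=(\alpha_i,\alpha_i)/2$ is a positive integer. Write $i\sim j$ if $i$ and $j$
are adjacent in the Dynkin diagram. In that case one of $d_i,d_j$ divides the other,
and
\begin{equation}\label{cartan}
(\alpha_i,\alpha_j)=-\max(d_i,d_j),\qquad
\langle\alpha_j,\alpha_i^\vee\rangle=-d_j/\min(d_i,d_j).
\end{equation}

A set $S\subseteq X^*(T)$ has \emph{unbroken $\alpha_i$-strings} if
\[
(S+\N\alpha_i)\cap(S-\N\alpha_i)=S.
\]
Equivalently, whenever $\nu$ and $\nu+k\alpha_i$ lie in $S$, so does $\nu+n\alpha_i$
for each integer $0\le n\le k$.

\section{Recollections on Demazure modules}\label{demazure}

Fix a dominant weight $\lambda$ for the rest of the paper, and let $\Omega_w$ be the
set of weights of $V_\lambda^w=U(\mathfrak b)v_{w\lambda}$. Thus
$\Omega_e=\{\lambda\}$ and $\Omega_w\subseteq\lambda+Q$. In place of the Demazure
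character formula, we use the following elementary recursion.

\begin{lemma}\label{recursion}
Suppose $\ell(s_iw)>\ell(w)$. Then $\Omega_{s_iw}$ contains $\Omega_w$, and it is the
unique set $S\subseteq X^*(T)$ such that
\begin{enumerate}
\item $S-\N\alpha_i=\Omega_w-\N\alpha_i$,
\item $s_iS=S$, and
\item $S$ has unbroken $\alpha_i$-strings.
\end{enumerate}
\end{lemma}

\begin{proof}
The root $w^{-1}\alpha_i$ is positive, so $w\lambda+\alpha_i$ is not a weight of
$V_\lambda$, and $e_iv_{w\lambda}=0$. Hence $v_{w\lambda}$ and $v_{s_iw\lambda}$ are
highest and lowest weight vectors of one irreducible $\mathfrak{sl}_{2,i}$-module. In
particular $f_iv_{s_iw\lambda}=0$, and the two vectors generate the same module over
the Lie algebra $\mathfrak p=\mathfrak b\oplus\C f_i$. By the
Poincar\'e--Birkhoff--Witt theorem,
$U(\mathfrak p)=U(\mathfrak b)\C[f_i]=\C[f_i]U(\mathfrak b)$. Therefore
\[
V_\lambda^{s_iw}=U(\mathfrak p)v_{s_iw\lambda}=U(\mathfrak p)v_{w\lambda}
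=\C[f_i]V_\lambda^w.
\]
This gives $\Omega_w\subseteq\Omega_{s_iw}\subseteq\Omega_w-\N\alpha_i$, and so (1).
It also shows that $V_\lambda^{s_iw}$ is stable under $\mathfrak{sl}_{2,i}$, which
gives (2) and (3). For uniqueness, note that (2) and (3) imply
$S=(S-\N\alpha_i)\cap s_i(S-\N\alpha_i)$, and the right side is determined by (1).
\end{proof}

\section{Convex hulls}\label{hulls}

The only fact we need about $P_\lambda^w$ is that it has a highest point for each
choice of positive roots. This is known (see \cite[Section~6.4]{BJK}), and it follows
at once from Lemma \ref{recursion}.

\begin{lemma}\label{highest}
For all $u,w\in W$ there is a $\nu\in\Omega_w$ such that $\Omega_w\subseteq\nu-uQ^+$.
\end{lemma}

\begin{proof}
This is clear for $w=e$. Assume it for $w$ and all $u$, and let $\ell(s_iw)>\ell(w)$.
If $\alpha_i\in u\Phi^+$, then the weight $\nu$ that works for $u$ and $w$ also works
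for $u$ and $s_iw$, because
$\Omega_w\subseteq\Omega_{s_iw}\subseteq\Omega_w-\N\alpha_i$. Otherwise
$\alpha_i\in s_iu\Phi^+$, so the first case provides $\nu\in\Omega_{s_iw}$ with
$\Omega_{s_iw}\subseteq\nu-s_iuQ^+$. Now apply $s_i$, which preserves $\Omega_{s_iw}$.
\end{proof}

\begin{remark}
We also recover the equality $P_\lambda^w=\op{conv}\{v\lambda:v\le w\}$ of
\cite[Section~4]{BJK}. The elements $v\le w$ are the products of subwords of a reduced
word for $w$. Lemma \ref{recursion} shows that all the corresponding $v\lambda$ lie in
$\Omega_w$, and the proof above produces only weights $\nu$ of this form. Any linear
functional is nonnegative on some $uQ^+$, so its maximum on $P_\lambda^w$ is attained
at one of these weights.
\end{remark}

\section{Modules over the preprojective algebra}\label{modules}

We work over finite fields of characteristic $2$. The characteristic removes all
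signs, and field extensions account for the root lengths. In a fixed algebraic
closure of $\F_2$, let $K_i$ be the field with $2^{d_i}$ elements. For $i\sim j$ put
$K_{ij}=K_i\cap K_j$, the smaller of the two fields. Let
$\op{Tr}_{ij}:K_i\to K_{ij}$ be the trace, choose a basis $\mathcal B_{ij}$ of $K_i$
over $K_{ij}$, and let $(b^*)_{b\in\mathcal B_{ij}}$ be the dual basis for the
nondegenerate form $\op{Tr}_{ij}(tt')$. Then
\begin{equation}\label{dual}
\sum_{b\in\mathcal B_{ij}}\op{Tr}_{ij}(b^*t)\,b=t\quad(t\in K_i),
\qquad\qquad \sum_{b\in\mathcal B_{ij}}b^*b=1.
\end{equation}
The second identity holds because, for every $t$, the sum
$\sum_b\op{Tr}_{ij}(b^*tb)$ is the trace of multiplication by $t$, which is
$\op{Tr}_{ij}(t)$. In types $A$, $D$, and $E$, all the fields are $\F_2$ and
$b=b^*=1$; the reader may wish to keep this case in mind.

\begin{definition}\label{moduledef}
A \emph{$\Pi$-module} is a direct sum $M=\bigoplus_{i=1}^rM_i$, where $M_i$ is a
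finite-dimensional $K_i$-vector space, together with a $K_{ij}$-linear map
$a_{ij}:M_j\to M_i$ for each ordered pair $i\sim j$, such that
\begin{equation}\label{relation}
\sum_{j\sim i}\ \sum_{b\in\mathcal B_{ij}}b\,a_{ij}a_{ji}\,b^*=0
\quad\text{on $M_i$, for every $i$.}
\end{equation}
Its \emph{dimension vector} is $\dv M=\sum_i(\dim_{K_i}M_i)\alpha_i\in Q^+$.
\end{definition}

A \emph{submodule} is a family of $K_i$-subspaces $N_i\subseteq M_i$ with
$a_{ij}(N_j)\subseteq N_i$. A \emph{homomorphism} is a family of $K_i$-linear maps
commuting with the $a_{ij}$. Submodules and quotients inherit \eqref{relation}, so
they are again $\Pi$-modules.

\begin{lemma}\label{homs}
Let $X$ and $Y$ be $\Pi$-modules with $(\dv X,\dv Y)>0$. Then there is a nonzero
homomorphism $X\to Y$ or a nonzero homomorphism $Y\to X$.
\end{lemma}

\begin{proof}
In this proof, dimensions and traces are taken over $\F_2$. Consider the following
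spaces of $\F_2$-linear maps from $X$ to $Y$, the second sum being over ordered pairs:
\[
A(X,Y)=\bigoplus_i\op{Hom}_{K_i}(X_i,Y_i),\qquad
A'(X,Y)=\bigoplus_{i\sim j}\op{Hom}_{K_{ij}}(X_j,Y_i).
\]
If $\dv X=\sum x_i\alpha_i$ and $\dv Y=\sum y_i\alpha_i$, their dimensions are
$\sum_id_ix_iy_i$ and $\sum_{i\sim j}\max(d_i,d_j)x_jy_i$. So \eqref{cartan} gives
\begin{equation}\label{count}
(\dv X,\dv Y)=\dim A(X,Y)+\dim A(Y,X)-\dim A'(X,Y).
\end{equation}
The pairing $\op{tr}(\xi\eta)$ of $\xi\in A'(X,Y)$ with $\eta\in A'(Y,X)$ is perfect,
since block by block it is the usual trace pairing over $K_{ij}$ followed by the
trace from $K_{ij}$ to $\F_2$.

On either module, let $a$ be the endomorphism with blocks $a_{ij}$. Let
$\theta=(\theta_i)$ belong to $A(X,X)$ or $A(Y,Y)$. Compose \eqref{relation} with
$\theta_i$, take the trace, and sum over $i$. Since $\theta_i$ commutes with $b$ and
$\sum_b b^*b=1$, we find that $\op{tr}(a^2\theta)=0$.

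Now define $\partial:A(X,Y)\to A'(X,Y)$ by $\partial\varphi=a\varphi-\varphi a$, and
likewise with $X$ and $Y$ exchanged. The kernels consist of the homomorphisms. The
two images are orthogonal, because for $\varphi\in A(X,Y)$ and $\psi\in A(Y,X)$ we
have
\[
\op{tr}\bigl((a\varphi-\varphi a)(a\psi-\psi a)\bigr)
=2\op{tr}(a\varphi a\psi)-\op{tr}(a^2\varphi\psi)-\op{tr}(a^2\psi\varphi)=0.
\]
Their dimensions therefore add up to at most $\dim A'(X,Y)$. If both kernels were
zero, \eqref{count} would give $(\dv X,\dv Y)\le0$.
\end{proof}

\section{Root strings}\label{strings}

To a $\Pi$-module $M$ we attach the finite set
\[
\Sigma(M):=\{\dv N : N\text{ is a submodule of }M\}\subseteq Q^+.
\]

\begin{proposition}\label{nogaps}
The set $\Sigma(M)$ has unbroken $\alpha_i$-strings for every $i$.
\end{proposition}

\begin{proof}
If not, there are $\gamma\in Q^+$ and $k\ge2$ such that $\gamma$ and
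$\gamma+k\alpha_i$ lie in $\Sigma(M)$, while $\gamma+n\alpha_i\notin\Sigma(M)$ for
$0<n<k$. Choose submodules $N$ and $N'$ with $\dv N=\gamma$ and
$\dv N'=\gamma+k\alpha_i$ such that $N\cap N'$ is as large as possible. Put
\[
X=N/(N\cap N'),\qquad Y=N'/(N\cap N'),\qquad\text{so that}\qquad
(N+N')/(N\cap N')=X\oplus Y.
\]

Suppose $\varphi:X\to Y$ is a nonzero homomorphism. The submodule
$\ker\varphi\oplus\op{im}\varphi$ of $X\oplus Y$ has the same dimension vector as $X$
and meets $Y$ nontrivially. Its preimage in $N+N'$ thus has dimension vector
$\gamma$, and its intersection with $N'$ is larger than $N\cap N'$. This contradicts
our choice. In the same way, there is no nonzero homomorphism $Y\to X$. By Lemma
\ref{homs}, $(\dv X,\dv Y)\le0$.

Since $\dv Y=\dv X+k\alpha_i$ is nonzero, it follows that
\[
k\,(\alpha_i,\dv Y)=(\dv Y,\dv Y)-(\dv X,\dv Y)>0.
\]
Let $L$ be the $\Pi$-module with $L_i=K_i$ and $L_j=0$ for $j\ne i$. Lemma \ref{homs}
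now gives an injection $L\to Y$ or a surjection $Y\to L$. In the first case, the
preimage of $X\oplus L$ in $N+N'$ has dimension vector $\gamma+\alpha_i$. In the
second, the kernel of $N'\to Y\to L$ has dimension vector $\gamma+(k-1)\alpha_i$.
Both are impossible.
\end{proof}

\section{Reflections and Demazure structure}\label{reflections}

Fix a $\Pi$-module $M$ and an index $i$. We will replace $M_i$, keeping the other
spaces, so as to make $\Sigma(M)$ symmetric in the direction of $\alpha_i$. Dimensions
without a subscript are taken over $K_i$.

\subsection{Changing one vertex}

We first gather the maps into and out of $M_i$. Let
\[
E=\bigoplus_{j\sim i}K_i\otimes_{K_{ij}}M_j.
\]
Define $\iota_j:M_j\to E$ by $m\mapsto1\otimes m$. Define $\pi_j:E\to M_j$ by
$t\otimes m\mapsto\op{Tr}_{ij}(t)m$ on the $j$th summand, and by zero on the others.
Giving the maps $a_{ij}$ and $a_{ji}$ for all $j\sim i$ is equivalent to giving two
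$K_i$-linear maps
\[
E\xrightarrow{\ p\ }M_i\xrightarrow{\ q\ }E,
\qquad\text{with}\quad a_{ij}=p\,\iota_j\quad\text{and}\quad a_{ji}=\pi_j\,q.
\]
For $p$ this is extension of scalars. For $q$, note that
$\sum_{j,b}b\,\iota_j\pi_j\,b^*$ is the identity of $E$ by \eqref{dual}, whence
\begin{equation}\label{q}
q=\sum_{j\sim i}\ \sum_{b\in\mathcal B_{ij}}b\,\iota_ja_{ji}\,b^*.
\end{equation}
So $q\mapsto(\pi_jq)_j$ is an injection from $\op{Hom}_{K_i}(M_i,E)$ to
$\bigoplus_{j\sim i}\op{Hom}_{K_{ij}}(M_i,M_j)$, and it is bijective because the two
spaces have the same dimension over $\F_2$. By \eqref{q}, the relation
\eqref{relation} at $i$ says exactly that $pq=0$. We write $q_i$ for $q$ when the
index needs to be shown.

Let $N=(N_j)_{j\ne i}$ be a family of $K_j$-subspaces $N_j\subseteq M_j$, and put
\[
\gamma_N=\sum_{j\ne i}(\dim_{K_j}N_j)\alpha_j,\qquad
E_N=\bigoplus_{j\sim i}K_i\otimes_{K_{ij}}N_j\subseteq E.
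\]
By \eqref{cartan}, $\dim E_N=-\langle\gamma_N,\alpha_i^\vee\rangle$, so
\begin{equation}\label{reflect}
s_i(\gamma_N+n\alpha_i)=\gamma_N+(\dim E_N-n)\alpha_i.
\end{equation}
Call $N$ a \emph{partial submodule} if it is stable under the maps $a_{jk}$ with
$j,k\ne i$ and if $qp(E_N)\subseteq E_N$.

For a $K_i$-subspace $N_i\subseteq M_i$, the conditions $a_{ij}(N_j)\subseteq N_i$
amount to $p(E_N)\subseteq N_i$. By \eqref{q} and $a_{ji}=\pi_jq$, the conditions
$a_{ji}(N_i)\subseteq N_j$ amount to $q(N_i)\subseteq E_N$. A submodule of $M$ is
therefore a partial submodule $N$ together with any subspace $N_i$ between $p(E_N)$
and $q^{-1}(E_N)$. Hence $\Sigma(M)$ is the union, over all partial submodules $N$, of
the nonempty strings
\begin{equation}\label{string}
\bigl\{\gamma_N+n\alpha_i\ :\
\dim E_N-\dim(E_N\cap\ker p)\le n\le\dim\ker q+\dim(E_N\cap\op{im}q)\bigr\}.
\end{equation}
The two ends of these strings are governed by the subspaces
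$\op{im}q\subseteq\ker p$. We obtain symmetry by making these subspaces equal.

\begin{lemma}\label{surgery}
Let $H$ be either $\ker p$ or $\op{im}q$, and let $c$ be an integer with
$c\ge c_0:=\dim\ker(qp)-\dim H$. One can replace $(M_i,p,q)$ by a triple
$(M_i',p',q')$ with
\[
q'p'=qp,\qquad \ker p'=\op{im}q'=H,\qquad \dim\ker q'=c,
\]
and the result is a $\Pi$-module $M^{H,c}$. The set $\Sigma(M^{H,c})$ is the union,
over all partial submodules $N$ of $M$, of the nonempty strings
\begin{equation}\label{newstring}
\bigl\{\gamma_N+n\alpha_i\ :\
\dim E_N-\dim(E_N\cap H)\le n\le c+\dim(E_N\cap H)\bigr\}.
\end{equation}
In particular,
\begin{equation}\label{symmetry}
s_i\,\Sigma(M^{H,c})=\Sigma(M^{H,c})-c\,\alpha_i.
\end{equation}
\end{lemma}

\begin{proof}
Since $pq=0$, we have $\op{im}(qp)\subseteq H\subseteq\ker(qp)$. Write
$H=\op{im}(qp)\oplus H'$ and set
\[
M_i'=(E/H)\oplus H'\oplus K_i^{\,c-c_0},\qquad
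p'(z)=(z+H,0,0),\qquad q'(z+H,h,t)=qp(z)+h.
\]
Then $q'p'=qp$ and $\ker p'=\op{im}q'=H$, and
$\ker q'=(\ker(qp)/H)\oplus0\oplus K_i^{\,c-c_0}$ has dimension $c$. The relation
\eqref{relation} holds at $i$ because $p'q'=0$. At $j\sim i$, it involves the vertex
$i$ only through $a_{ji}a_{ij}=\pi_j\,qp\,\iota_j$, which has not changed. The other
relations are untouched, so we have a $\Pi$-module.

As $q'p'=qp$, the new module has the same partial submodules as $M$, and
\eqref{string} applied to it is \eqref{newstring}. By \eqref{reflect}, $s_i$ carries
each string \eqref{newstring} onto its translate by $-c\,\alpha_i$.
\end{proof}

\subsection{The weights of a Demazure module}

For a suitable value of $c$, Lemma \ref{surgery} carries out the recursion of Lemma
\ref{recursion}.

\begin{proposition}\label{realize}
For each $w\in W$ there is a $\Pi$-module $M$ with $\Omega_w=\lambda-\Sigma(M)$.
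\end{proposition}

\begin{proof}
We construct $M$ by induction on $\ell(w)$, with the additional property
\begin{equation}\label{socle}
\dim_{K_j}\ker q_j\le\langle\lambda,\alpha_j^\vee\rangle\quad\text{for all }j.
\end{equation}
For $w=e$ take $M=0$. Suppose we have $M$ for $w$, and $\ell(s_iw)>\ell(w)$. Take
$H=\ker p$ and $c=\langle\lambda,\alpha_i^\vee\rangle$. The map $p$ embeds
$\ker(qp)/H$ in $\ker q$, so $c_0\le c$ by \eqref{socle}, and we may form
$M'=M^{H,c}$.

The set $S=\lambda-\Sigma(M')$ has the three properties in Lemma \ref{recursion}.
Indeed, (1) holds because the strings \eqref{string} and \eqref{newstring} have the
same lower ends, (2) follows from \eqref{symmetry} and
$s_i\lambda=\lambda-c\,\alpha_i$, and (3) is Proposition \ref{nogaps}. Thus
$S=\Omega_{s_iw}$.

It remains to check \eqref{socle} for $M'$. For $j=i$ it is an equality. For
$j\ne i$, formula \eqref{q} at $j$ shows that
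\[
\ker q_j=\{m\in M_j: b^*m\in\ker a_{kj}\text{ for all }k\sim j
\text{ and }b\in\mathcal B_{jk}\}.
\]
The only one of these maps $a_{kj}$ that can have changed is $a_{ij}=p\,\iota_j$, and
its kernel is the same because $\ker p'=\ker p$.
\end{proof}

\begin{example}
In type $B_2$, let $\alpha_1=\varepsilon_1-\varepsilon_2$ and
$\alpha_2=\varepsilon_2$, so that $K_1=\F_4$ and $K_2=\F_2$. For
$\lambda=\varepsilon_1$ and $w=s_2s_1$, the construction gives $M_1=M_2=\F_4$, with
$a_{12}$ the identity and $a_{21}=0$. Here $M_2$ is a plane over $K_2$, and
$\Sigma(M)=\{0,\ \alpha_1,\ \alpha_1+\alpha_2,\ \alpha_1+2\alpha_2\}$. So
$\Omega_w=\{\varepsilon_1,\varepsilon_2,0,-\varepsilon_2\}$.
\end{example}

\subsection{Admissible sets}

We now let $c$ tend to infinity. The next definition accommodates the limits.

\begin{definition}
A set $S\subseteq X^*(T)$ is \emph{admissible} if, for every finite $Z\subseteq S$,
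there are a weight $\tau\in X^*(T)$ and a $\Pi$-module $M$ with
$Z\subseteq\tau-\Sigma(M)\subseteq S$.
\end{definition}

\begin{lemma}\label{sweep}
Let $S$ be admissible, and let $i$ be any index. Then $S$ has unbroken
$\alpha_i$-strings, and both $s_i(S+\N\alpha_i)$ and $s_i(S-\N\alpha_i)$ are
admissible.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{nogaps} on taking $Z$ to consist of two
points. For the second, compare \eqref{string} with \eqref{newstring}. For any
$\Pi$-module $M$ we get
\begin{align*}
\Sigma(M)+\N\alpha_i&=\bigcup_{c\gg0}\Sigma(M^{\ker p,\,c}),\\
\Sigma(M)-\N\alpha_i&=\bigcup_{c\gg0}
\Bigl(\Sigma(M^{\op{im}q,\,c})-(c-\dim\ker q)\,\alpha_i\Bigr),
\end{align*}
and both unions are increasing in $c$.

Let $\epsilon=\pm1$, and let $Z$ be a finite subset of $S+\epsilon\N\alpha_i$. Since
$S$ is admissible, $Z\subseteq\tau-\Sigma(M)+\epsilon\N\alpha_i$ for some $\tau$ and
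$M$ with $\tau-\Sigma(M)\subseteq S$. One of the two formulas then gives $H$, $c$, and
a weight $\tau'$ such that
\[
Z\subseteq\tau'-\Sigma(M^{H,c})\subseteq S+\epsilon\N\alpha_i.
\]
Applying $s_i$ and using \eqref{symmetry}, we obtain
\[
s_iZ\subseteq(s_i\tau'+c\,\alpha_i)-\Sigma(M^{H,c})\subseteq s_i(S+\epsilon\N\alpha_i).
\qedhere
\]
\end{proof}

\section{Saturation in all types}\label{saturation}

We can now carry out the plan described in the introduction.

\begin{proposition}\label{separate}
Let $S$ be admissible and let $\mu\in X^*(T)\setminus S$. Then $\mu\notin S-uQ^+$ for
some $u\in W$.
\end{proposition}

\begin{proof}
Fix a reduced word $w_0=s_{i_1}\cdots s_{i_n}$, and put $z_k=s_{i_1}\cdots s_{i_k}$,
with $z_0=e$. The roots $\beta_k=z_{k-1}\alpha_{i_k}$, for $1\le k\le n$, are all the
positive roots. Starting from $S_0=S$, we choose signs $\epsilon_k$ so that the sets
$S_k=S_{k-1}+\epsilon_k\N\beta_k$ satisfy
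\[
\mu\notin S_k\qquad\text{and}\qquad z_k^{-1}S_k\text{ is admissible.}
\]
Suppose this holds for $k-1$, and let $R=z_{k-1}^{-1}S_{k-1}$. By Lemma \ref{sweep},
$R$ is the intersection of $R+\N\alpha_{i_k}$ and $R-\N\alpha_{i_k}$. Since $R$ omits
$z_{k-1}^{-1}\mu$, so does $R+\epsilon_k\N\alpha_{i_k}$ for some sign $\epsilon_k$.
With this sign we have $\mu\notin S_k$, and
$z_k^{-1}S_k=s_{i_k}(R+\epsilon_k\N\alpha_{i_k})$ is admissible by the same lemma.

After $n$ steps we have $\mu\notin S+\Gamma$, where the monoid
$\Gamma=\sum_k\epsilon_k\N\beta_k$ contains $\beta$ or $-\beta$ for every root
$\beta$. Such a monoid contains a system of positive roots, by a standard argument
\cite[Ch.~VI, \S1.7]{Bou} that we repeat. Choose $u\in W$ so that
$\Gamma\cap(-u\Phi^+)$ has as many elements as possible. Replacing $u$ by $us_i$
changes $-u\Phi^+$ only by exchanging $-u\alpha_i$ for $u\alpha_i$. If $-u\alpha_i$
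were not in $\Gamma$, then $u\alpha_i$ would be, and this exchange would enlarge the
intersection. So $-u\alpha_i\in\Gamma$ for all $i$, and $-uQ^+\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $\Omega_w\subseteq P_\lambda^w\cap(\lambda+Q)$. Conversely, let
$\mu\in P_\lambda^w\cap(\lambda+Q)$. Given $u\in W$, take $\nu\in\Omega_w$ as in Lemma
\ref{highest}. Since $\mu$ is a convex combination of points of $\nu-uQ^+$, the
difference $\nu-\mu$ is a nonnegative combination of $u\alpha_1,\dots,u\alpha_r$.
These roots form a $\Z$-basis of $Q$, and $\nu-\mu\in Q$, so the coefficients are
integers. Hence $\mu\in\Omega_w-uQ^+$ for every $u\in W$. The set $\Omega_w$ is
admissible by Proposition \ref{realize}, so Proposition \ref{separate} shows that
$\mu\in\Omega_w$.
\end{proof}

\begin{thebibliography}{MTY19}

\bibitem[BK12]{BK}
P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes},
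Represent. Theory \textbf{16} (2012), 152--188.

\bibitem[BKT14]{BKT}
P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem[BJK22]{BJK}
M.~Besson, S.~Jeralds, and J.~Kiers, \emph{Weight polytopes and saturation of Demazure
characters}, arXiv:2202.05405.

\bibitem[BJK26]{BJK2}
M.~Besson, S.~Jeralds, and J.~Kiers, \emph{Reduction rules for Demazure modules},
arXiv:2602.13966.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris,
1968.

\bibitem[CB00]{CB}
W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities},
Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem[DR80]{DR}
V.~Dlab and C.~M. Ringel, \emph{The preprojective algebra of a modulated graph},
Representation Theory II, Lecture Notes in Math., vol.~832, Springer, 1980, 216--231.

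\bibitem[Fei19]{Fei}
J.~Fei, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem[FMS18]{FMS}
A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Schubert polynomials as integer
point transforms of generalized permutahedra}, Adv. Math. \textbf{332} (2018),
465--475.

\bibitem[IR08]{IR}
O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over
Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[KR14]{KR}
K.~Kerkmann and M.~Reineke, \emph{Embeddings of representations}, arXiv:1406.5292.

\bibitem[MTY19]{MTY}
C.~Monical, N.~Tokcan, and A.~Yong, \emph{Newton polytopes in algebraic
combinatorics}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~66.

\bibitem[NT16]{NT}
V.~Nandakumar and P.~Tingley, \emph{Quiver varieties and crystals in symmetrizable
type via modulated graphs}, arXiv:1606.01876.

\bibitem[ST11]{ST}
A.~Savage and P.~Tingley, \emph{Quiver grassmannians, quiver varieties and the
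preprojective algebra}, Pacific J. Math. \textbf{251} (2011), 393--429.

\bibitem[Ye26]{Ye}
J.~Y. Ye, \emph{Partitions of canonical bases}, arXiv:2608.24028.

\end{thebibliography}

\end{document}
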